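\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}}
\newcommand{\dimP}{\mathrm{dim}_\mathrm{P}}

\title{Products and Intersections of Arbitrary Sets via Counting Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N.~Lutz used Kolmogorov complexity to prove that the packing dimension of every set $E\subseteq\R^n$ is the supremum of $\dimH(E\times F)-\dimH(F)$ over $F\subseteq\R^n$. We give an elementary one-page proof. The test sets $F$ are explicit, and the argument consists of a nested sequence of cubes, a pigeonhole step, and a double count. We also record a direct proof, along classical lines, of Lutz's intersection formula for arbitrary sets.
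\end{abstract}

\section{Introduction}

Many theorems on Hausdorff dimension $\dimH$ and packing dimension $\dimP$ are stated for Borel or analytic sets, because their proofs begin by finding a large compact subset or a measure on the set. The point-to-set principle of J.~H.~Lutz and N.~Lutz~\cite{LL} avoids this step by expressing both dimensions through the Kolmogorov complexity of points relative to oracles. N.~Lutz~\cite{Lutz} used the principle to prove two theorems about arbitrary sets. The first is an intersection formula.

\begin{thm}[\cite{Lutz}]\label{thm:int}
If $E,F\subseteq\R^n$, then Lebesgue almost every $z\in\R^n$ satisfies
\[\dimH(E\cap(F+z))\leq\max\{0,\dimH(E\times F)-n\}\,.\]
\end{thm}

The second, whose proof is much longer, recovers packing dimension from Hausdorff dimension.

\begin{thm}[\cite{Lutz}]\label{thm:prod}
If $E\subseteq\R^n$, then
\[\dimP(E)=\sup_{F\subseteq\R^n}\big(\dimH(E\times F)-\dimH(F)\big)\,.\]
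\end{thm}

We prove both theorems from the textbook descriptions of the two dimensions by dyadic cubes. Our contribution is the proof of Theorem~\ref{thm:prod}. The only earlier proof for arbitrary sets that we know of is Lutz's. It relies on both halves of the point-to-set principle, symmetry of information, and a chain rule for conditional dimensions. It then builds a point adaptively, and needs a two-sided induction and an independence lemma to control the complexity of that point. The proof given here uses none of these tools and follows a single inequality between volumes. It also gives a sharper conclusion, with positive measure in place of a dimension bound.

\begin{thm}\label{thm:test}
For each $t\in(0,n)$ there is an explicit Borel set $F_t\subseteq\R^n$ with $\dimH(F_t)\leq n-t$ such that $E\times F_t$ has positive $n$-dimensional Hausdorff outer measure whenever $E\subseteq\R^n$ and $\dimP(E)>t$.
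\end{thm}

For Theorem~\ref{thm:int} we claim no new idea. Our proof takes a few lines and removes the algorithmic machinery of~\cite{Lutz}, but it is a pared-down form of the slicing argument of Eilenberg~\cite{Eil} and Marstrand~\cite{Mar}.

Other results of algorithmic origin have been given classical proofs. Orponen~\cite{Orp} did this for two projection theorems of Lutz and Stull, and Miyabe~\cite{Miy} did it for a coding form of the point-to-set principle. We do not use their results.

\section{Fractal Dimensions and Dyadic Cubes}\label{sec:dim}

This section fixes notation and recalls the two descriptions of dimension that we need. A \emph{dyadic cube of level $r$} in $\R^d$, for an integer $r\geq0$, is a set $Q=a+[0,2^{-r})^d$ with $a\in2^{-r}\Z^d$. Its side is $\ell(Q)=2^{-r}$. If two dyadic cubes meet, then one contains the other. The dyadic cubes of $\R^{2n}$ are the products $Q\times R$ of two dyadic cubes of $\R^n$ of the same level. We write $|\cdot|$ for Lebesgue measure in $\R^n$, and we give the empty set dimension $0$.

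\begin{definition}
For $s>0$, the \emph{dyadic content} of $X\subseteq\R^d$ is
\[M^s(X)=\inf\Big\{\sum_i\ell(C_i)^s\,:\,X\subseteq\bigcup_iC_i,\text{ each $C_i$ a dyadic cube}\Big\}\,.\]
\end{definition}

The content is countably subadditive and nonincreasing in $s$. It has the same null sets as $s$-dimensional Hausdorff outer measure. Indeed, a set of diameter $\delta\in(0,1]$ is covered by $2^d$ dyadic cubes of side less than $2\delta$, and a cover with small sum contains only small cubes. Thus
\[\dimH(X)=\inf\{s>0:M^s(X)=0\}\,.\]

\begin{definition}
For $t>0$, a set is \emph{$t$-thin} if it meets $O(2^{tr})$ dyadic cubes of level $r$ as $r\to\infty$.
\end{definition}

Every set $E\subseteq\R^n$ satisfies
\begin{equation}\label{eq:packing}
\dimP(E)=\inf\{t>0:E\text{ is covered by countably many $t$-thin sets}\}\,.
\end{equation}
This formula is often taken as the definition of packing dimension. Its agreement with the definition by packing measures is due to Tricot~\cite{Tri}; see also~\cite[Theorem~5.11]{Mat} or~\cite[Proposition~3.9]{Fal}.

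\section{Intersections with Translates}\label{sec:int}

Here we prove Theorem~\ref{thm:int}. Falconer~\cite{Fal} states it for Borel sets. The general case can also be deduced by applying Eilenberg's inequality to the map $(x,y)\mapsto x-y$, since that inequality holds for arbitrary sets (see~\cite[Theorem~7.7]{Mat} and~\cite{EH}). The proof below is the covering argument behind that inequality. Working with content removes the need for upper integrals or control of the mesh.

{\renewcommand{\thethm}{\ref{thm:int}}
\begin{thm}
If $E,F\subseteq\R^n$, then Lebesgue almost every $z\in\R^n$ satisfies
\[\dimH(E\cap(F+z))\leq\max\{0,\dimH(E\times F)-n\}\,.\]
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
Fix $s>\max\{0,\dimH(E\times F)-n\}$, and cover $E\times F$ by dyadic cubes $Q_i\times R_i$ with sides $\ell_i$. If $x\in E\cap(F+z)$, then $(x,x-z)$ lies in some $Q_i\times R_i$, so $x\in Q_i$ and $z\in Q_i-R_i$. The difference set $Q_i-R_i$ is a cube of side $2\ell_i$. Hence
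\[M^s(E\cap(F+z))\leq g(z):=\sum_i\ell_i^s\,\mathbf{1}_{Q_i-R_i}(z)\qquad\text{and}\qquad\int g=2^n\sum_i\ell_i^{s+n}\,.\]
Since $M^{s+n}(E\times F)=0$, these integrals tend to $0$ along some sequence of covers. The infimum of the corresponding functions $g$ has integral $0$, so $M^s(E\cap(F+z))=0$ for almost every $z$. Now let $s$ decrease to $\max\{0,\dimH(E\times F)-n\}$ along a sequence.
\end{proof}

\section{An Upper Bound for Products}\label{sec:upper}

The easy half of Theorem~\ref{thm:prod} is an inequality of Tricot. We include the usual proof.

\begin{lem}[\cite{Tri}]\label{lem:upper}
If $E,F\subseteq\R^n$, then $\dimH(E\times F)\leq\dimP(E)+\dimH(F)$.
\end{lem}

\begin{proof}
Let $t>\dimP(E)$ and $s>\dimH(F)$. If $X$ is $t$-thin, there is a constant $c$ such that, for every dyadic cube $R$, the set $X\times R$ is covered by at most $c\,\ell(R)^{-t}$ dyadic cubes of side $\ell(R)$. Applying this to each cube in a cover of $F$ gives $M^{s+t}(X\times F)\leq c\,M^s(F)=0$. By~\eqref{eq:packing}, countably many such sets $X$ cover $E$, so $M^{s+t}(E\times F)=0$.
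\end{proof}

\section{Recovering Packing Dimension from Products}\label{sec:prod}

Bishop and Peres~\cite{BP} proved Theorem~\ref{thm:prod} for analytic $E$, and the formula was found independently by Xiao~\cite{Xia}. Keleti and M\'ath\'e~\cite{KM} gave a shorter proof of the analytic case, which passes to a compact subset of $E$ and uses a theorem of Lorentz on additive complements. In those results $F$ can be taken compact. Theorem~\ref{thm:prod} does not assert this, and our test sets are not compact.

We keep the overall plan of Lutz~\cite{Lutz}, which is to choose a set of dimension about $n-\dimP(E)$, not otherwise depending on $E$, and to show that its product with $E$ has dimension at least $n$. Lutz builds a point of the test set from random blocks and zero blocks of binary digits. Below, the pigeonhole principle takes the place of the random blocks, and the zero blocks are written into the definition of the test set. The use of long zero blocks to obtain small sets with a large sum or product is classical; see, for example, Erd\H{o}s~\cite{Erd}.

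Fix $t\in(0,n)$. For each integer $r\geq1$ let $k(r)=\lfloor(1-t/n)r\rfloor$, so that $0\leq k(r)<r$ and $k(r)\to\infty$.

\begin{definition}
A \emph{corner of level $r$} is a dyadic cube $a+[0,2^{-r})^n$ with $a\in2^{-k(r)}\Z^n$. Let $F_t$ be the set of points that lie in corners of infinitely many levels.
\end{definition}

In other words, $y\in F_t$ if, for infinitely many $r$, all coordinates of $y$ (modulo $1$) have binary digit $0$ in places $k(r)+1,\ldots,r$. Each dyadic cube of level $k(r)$ contains exactly one corner of level $r$, and it also contains the closure of that corner.

{\renewcommand{\thethm}{\ref{thm:test}}
\begin{thm}
The Borel set $F_t$ has $\dimH(F_t)\leq n-t$. If $E\subseteq\R^n$ and $\dimP(E)>t$, then $M^n(E\times F_t)\geq1$.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
A dyadic cube $U$ of level $0$ contains $2^{nk(r)}\leq2^{(n-t)r}$ corners of level $r$. For $s>n-t$ and every $r_0\geq1$, it follows that $M^s(F_t\cap U)\leq\sum_{r\geq r_0}2^{(n-t-s)r}$. Hence $M^s(F_t)=0$, which proves the first assertion.

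For the second, suppose that $E\times F_t$ is covered by dyadic cubes $Q_i\times R_i$ with $\sum_i|R_i|<1$. We must show that $\dimP(E)\leq t$. For dyadic cubes $Q,R\subseteq\R^n$, not necessarily of the same level, put
\[w(Q,R)=\sum_{i\,:\,Q_i\cap Q\neq\emptyset}|R_i\cap R|\,.\]
Call a dyadic cube $Q\times R$ of $\R^{2n}$ \emph{light} if $w(Q,R)<|R|$. Every cube of level $0$ is light. No cube $Q\times R$ inside some $Q_i\times R_i$ is light, because the $i$th term alone equals $|R|$.

Say that a point $x\in Q$ is \emph{stuck} at the light cube $Q\times R$ if there is no light cube $Q'\times R'$ such that $x\in Q'$ and $R'$ is a corner whose closure lies in $R$. There are only countably many light cubes, so by~\eqref{eq:packing} the following two claims finish the proof.

\medskip\noindent
\emph{Claim 1. Every $x\in E$ is stuck at some light cube.}

Suppose that $x\in E$ is never stuck. Starting at level $0$, we can then choose light cubes $Q^j\times R^j$, for $j=0,1,2,\ldots$, such that $x\in Q^j$ and $R^{j+1}$ is a corner whose closure lies in $R^j$. The levels strictly increase, and by compactness the cubes $R^j$ have a common point $y$. This point belongs to $F_t$, so $(x,y)$ lies in some $Q_i\times R_i$. For large $j$, the light cube $Q^j\times R^j$, which contains $(x,y)$, is then inside $Q_i\times R_i$. This is impossible.

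\medskip\noindent
\emph{Claim 2. The points stuck at a given light cube $Q\times R$ form a $t$-thin set.}

Let $r\geq1$ be any integer for which $k(r)$ is at least the level of $R$, and partition $R$ into dyadic cubes of level $k(r)$. Since $w(Q,\cdot)$ is additive and $w(Q,R)<|R|$, one of these cubes $S$ satisfies
\begin{equation}\label{eq:pigeon}
w(Q,S)<|S|\,.
\end{equation}
Let $R'$ be the corner of level $r$ in $S$ (see Figure~\ref{fig:count}), and let $Q'$ range over the dyadic cubes of level $r$ in $Q$. The closure of $R'$ lies in $R$, so $Q'\times R'$ is not light when $Q'$ contains a stuck point. If $N$ of the cubes $Q'$ contain stuck points, we therefore have
\begin{equation}\label{eq:count}
N\,|R'|\leq\sum_{Q'}w(Q',R')=\sum_i|R_i\cap R'|\cdot\#\{Q':Q'\cap Q_i\neq\emptyset\}\,.
\end{equation}
Consider a nonzero term on the right. Then $Q_i$ meets $Q$ and $R_i$ meets $S$. By~\eqref{eq:pigeon}, $R_i$ cannot contain $S$, so $R_i\subseteq S$. If $\ell(R_i)\leq2^{-r}$, the two factors of the term are at most $|R_i|$ and $1$. Otherwise they are at most $|R'|$ and $|Q_i|/|Q'|=|R_i|/|R'|$. In both cases the term is at most $|R_i|=|R_i\cap S|$, which is the $i$th term of $w(Q,S)$. Thus $N|R'|\leq w(Q,S)<|S|$, and
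\[N<\frac{|S|}{|R'|}=2^{n(r-k(r))}\leq2^n\,2^{tr}\,.\qedhere\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!35] (2,0) rectangle (4,0.5);
\fill[gray!35] (9,0) rectangle (10,0.5);
\fill[gray!35] (13,0) rectangle (13.5,0.5);
\draw[gray,very thin,step=0.5] (0,0) grid (16,0.5);
\draw (0,0) rectangle (16,4);
\draw[thick] (2,0) rectangle (4,2);
\draw[thick] (9,0) rectangle (10,1);
\draw[thick] (13,0) rectangle (13.25,0.25);
\draw[thick] (13.25,0.25) rectangle (13.5,0.5);
\node[below] at (8,0) {$Q$};
\node[left] at (0,2) {$S$};
\node[right] at (16,0.25) {$R'$};
\end{tikzpicture}
\caption{The count~\eqref{eq:count} for $n=1$. The covering squares that meet $Q\times S$ (bold) have total height less than $|S|$. Being squares, they also have total width less than $|S|$. So fewer than $|S|/|R'|$ cells in the bottom row fail to be light (shaded).}\label{fig:count}
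\end{figure}

{\renewcommand{\thethm}{\ref{thm:prod}}
\begin{thm}
If $E\subseteq\R^n$, then
\[\dimP(E)=\sup_{F\subseteq\R^n}\big(\dimH(E\times F)-\dimH(F)\big)\,.\]
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
The supremum is at most $\dimP(E)$ by Lemma~\ref{lem:upper}. Taking $F=\{0\}$ shows that it is nonnegative, which settles the case $\dimP(E)=0$. Otherwise, for each $t$ with $0<t<\dimP(E)\leq n$, Theorem~\ref{thm:test} gives
\[\dimH(E\times F_t)-\dimH(F_t)\geq n-(n-t)=t\,.\qedhere\]
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:prod} shows why $E$ needs no regularity. It never looks for a compact set or a measure inside $E$. Instead, it turns one cover of $E\times F_t$ into a countable family of $t$-thin sets, and that family is defined from the covering cubes alone. The set $E$ enters only in Claim~1, through the fact that each fiber $\{x\}\times F_t$ is covered. It would be interesting to know whether other point-to-set arguments that build a point digit by digit can be reduced to a count of the places where the construction gets stuck.

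\end{document}
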